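# A Lévy–Khintchine formula for all skew convolution semigroups on a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all solutions of $\mu_{t+r}=\mu_t*T_t\mu_r$ for an arbitrary $C_0$-semigroup $T$ on an arbitrary separable Banach space. No measurability, continuity or moment condition is imposed. Up to an additive function with values in the kernel of the generator, every solution is the integral of a unique infinitely divisible entrance law on the extrapolation space. This removes both hypotheses of the representation theorem of Dawson, Li, Schmuland and Sun. We show that the state space has to be enlarged even in Hilbert space, and even if arbitrary deterministic recentring is allowed.

## 1. Previous results

Let $E$ be a real separable Banach space and $(T_t)_{t\ge0}$ a $C_0$-semigroup on $E$ with generator $A$. A family $(\mu_t)_{t\geq 0}$ of Borel probability measures on $E$ is a *skew convolution semigroup* (SC-semigroup) if
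$$\mu_{t+r}=\mu_t*T_t\mu_r,\qquad t,r\ge0. \tag{1}$$
Equivalently, the kernels $\delta_{T_tx}*\mu_t$ form a Markov semigroup, called a generalized Mehler semigroup. An *entrance law* is a family of probability measures $(\nu_s)_{s>0}$ with $\nu_{s+t}=T_t\nu_s$.

Dawson, Li, Schmuland and Sun [5, Theorem 2.3] proved the following. **If $E$ is a Hilbert space and the linear part of $\mu_t$ is absolutely continuous in $t$**, then
$$\hat\mu_t(a)=\exp\int_0^t\log\hat\nu_s(a)\,ds \tag{2}$$
for an infinitely divisible entrance law on $E$. The linear part can be discontinuous [16], or continuous and nowhere differentiable [5, Example 2.1], so (2) does not always hold. The other results on the representation problem known to me are these.

* Bogachev, Röckner and Schmuland [3] treat the case where $\hat\mu_t(a)$ is absolutely continuous in $t$ and differentiable at $0$. Van Neerven [13] studies the differentiable representation in the Gaussian case on Banach spaces.
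* Schmuland and Sun [16] prove that $\mu_t$ is always infinitely divisible when $E$ is a Hilbert space.
* Dawson and Li [4] treat centred SC-semigroups with second moments on Hilbert spaces. They parametrize them by measures on square-integrable entrance paths and construct càdlàg realizations in a larger space. See also the accounts in [1, 11].
* Jurek [9] proves infinite divisibility on Banach spaces under a continuity assumption. He obtains an $E$-valued driving Lévy process when $A$ is bounded. (His Theorem 1 is stated for all $C_0$-groups. Theorem 3(c) below shows that for unbounded $A$ the noise must be allowed to leave $E$.)
* Ouyang and Röckner [14] study the time-inhomogeneous equation on Hilbert spaces, under a continuity assumption.

## 2. New results

Let $E_{-1}$ be the completion of $E$ under $\|x\|_{-1}=\|(\lambda-A)^{-1}x\|$, for a fixed large $\lambda$. The semigroup extends to a $C_0$-semigroup on $E_{-1}$. Its generator has domain $E$ and is a bounded map $A:E\to E_{-1}$ [6, §II.5]. For $z\in E_{-1}$, the map $t\mapsto\int_0^tT_sz\,ds$ is continuous with values in $E$.

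The dual of $E_{-1}$ is $D:=D(A^*)\subset E^*$. It is invariant under each $T_t^*$ and contains a countable separating family. Hence measures on $E$ or $E_{-1}$ are determined by their characteristic functionals on $D$. The space $E$ is a Borel subset of $E_{-1}$.

The space of *entrance paths* is
$$\mathcal E=\{w:(0,\infty)\to E\ :\ w(s+t)=T_tw(s)\text{ for all }s,t>0\}.$$
It is a separable Fréchet space under the seminorms $\|w(1/n)\|$. We embed $E$ in it by $x\mapsto(T_sx)_{s>0}$. In place of the usual truncation of jumps we use a *delay*:
$$\tau(w)=\inf\{s>0:\|w(s)\|\le1\},\qquad 
w^\flat(s)=\begin{cases}w(s+\tau(w))&\text{if }\tau(w)<1,\\ 0&\text{otherwise.}\end{cases}$$
Unlike a pointwise truncation of $w$, the path $w^\flat$ is again an entrance path.

A *Gaussian form* for a Banach space is the covariance $a\mapsto\int\langle x,a\rangle^2G(dx)$ of a centred Gaussian measure $G$ on it.

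**Definition.** A quadruple $(\alpha,z,q,\Lambda)$ is *admissible* if:

1. $\alpha:[0,\infty)\to\ker A$ is additive and $\alpha(1)=0$;
2. $z\in E_{-1}$;
3. $q$ is a Gaussian form for $E_{-1}$, and $a\mapsto\int_0^1q(T_s^*a)\,ds$ is the restriction to $D$ of a Gaussian form for $E$;
4. $\Lambda$ is a $\sigma$-finite Borel measure on $\mathcal E\setminus\{0\}$, and $\int_0^1L_s\,ds$ is a Lévy measure on $E$, where $L_s(B)=\Lambda\{w:w(s)\in B\setminus\{0\}\}$.

For $s>0$ and $a\in D$ put
$$\psi_s(a)=i\langle T_sz,a\rangle-\tfrac12q(T_s^*a)+\int\Big(e^{i\langle w(s),a\rangle}-1-i\langle w^\flat(s),a\rangle\Big)\Lambda(dw). \tag{3}$$

**Theorem 1.** *Let $E$ and $T$ be arbitrary.*

*(i) The formula*
$$\hat\mu_t(a)=\exp\Big\{i\langle\alpha(t),a\rangle+\int_0^t\psi_s(a)\,ds\Big\},\qquad t\ge0,\ a\in D, \tag{4}$$
*defines a bijection from the admissible quadruples onto the set of all SC-semigroups on $E$. All integrals converge absolutely, and every $\mu_t$ is infinitely divisible.*

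*(ii) We have $\psi_s=\log\hat\nu_s$ for an infinitely divisible entrance law $(\nu_s)_{s>0}$ on $E_{-1}$. The measure $\nu_s$ has Gaussian form $q\circ T_s^*$ and Lévy measure $L_s$. No other pair consisting of a function $\alpha$ as in condition 1 and an infinitely divisible entrance law on $E_{-1}$ represents $\mu$ in this way.*

*(iii) The map $t\mapsto\mu_t*\delta_{-\alpha(t)}$ is weakly continuous. All SC-semigroups for $T$ are weakly continuous if and only if $\ker A=\{0\}$.*

For $T_t=I$, formula (3) is the classical Lévy–Khintchine formula.

If $E$ is a Hilbert space, the integrability requirements in conditions 3 and 4 become
$$\int_0^1\!\!\int\|T_sx\|^2\,G(dx)\,ds<\infty,\qquad \int_0^1\!\!\int\big(1\wedge\|w(s)\|^2\big)\Lambda(dw)\,ds<\infty .$$
Here $G$ has covariance $q$, and $\|\cdot\|=\infty$ off $E$. For the first condition, compute the trace in an orthonormal basis of $E$ whose span is a dense subspace of $D$.

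**Theorem 2.** *Let $\mu$ be a weakly continuous SC-semigroup, and let $X$ be the associated Markov process started at $0$. Then $X$ has a modification $\xi$ with càdlàg paths in $\mathcal E$. For each $s>0$,*
$$Z_t(s)=\xi_t(s)-A\int_0^t\xi_u(s)\,du \tag{5}$$
*is a Lévy process in $E_{-1}$, and $Z_1(s)$ has law $\nu_s$.*

*If $T$ is a group, or if $\int\|x\|\,\mu_1(dx)<\infty$, then a measurable modification of $X$ satisfies $X_t=A\int_0^tX_u\,du+Z_t$ for a Lévy process $Z$ in $E_{-1}$. In this case $\nu_s=T_s\nu_0$, where $\nu_0$ is the law of $Z_1$.*

Other starting points $x$ are handled by adding $T_tx$.

The last theorem concerns the need for $E_{-1}$. Say that $(E,T)$ has property (P) if $\nu_s(E)=1$ for all $s>0$, for every symmetric SC-semigroup.

**Theorem 3.**

*(a) There are a contraction semigroup on a Hilbert space and an SC-semigroup $\mu$ such that, for every choice of vectors $(c_t)$, the family $\mu_t*\delta_{c_t}$ has no representation (2) with an entrance law on that space.*

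*(b) If $E$ is isomorphic to a subspace of $L^1(0,1)$, then (P) holds for every $T$. This includes $L^p(0,1)$ for $1\le p\le2$.*

*(c) For $2<p<\infty$, (P) fails for the rotation group on $L^p(\mathbb T)$.*

*(d) For a separable Banach space $V$, the rotation group on $L^2(\mathbb T;V)$ has (P) if and only if $V$ is isomorphic to a Hilbert space.*

By (a), even the Hilbert space case of Theorem 1 cannot be reduced to [5, Theorem 2.3] by removing a deterministic drift.

## 3. Standard facts

Write $C_t=\sup_{s\le t}\|T_s\|$ and $h(x)=x/\max(1,\|x\|)$. Let $\bar\rho$ denote the convolution of $\rho$ with its reflection. Images of Lévy measures are always restricted to the complement of $0$. We use the following facts about separable Banach spaces [2, 12, 15].

**(F1)** The convolution factors of a fixed probability measure are tight after suitable translations. Hence their symmetrizations are tight.

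**(F2)** A weak limit of translated row convolutions of an infinitesimal triangular array is infinitely divisible.

**(F3)** The infinitely divisible laws are exactly the laws $[b,Q,M]$ with exponent
$$i\langle b,a\rangle-\tfrac12Q(a)+\int\big(e^{i\langle x,a\rangle}-1-i\langle h(x),a\rangle\big)M(dx),$$
where $Q$ is a Gaussian form and $M$ is a Lévy measure. The triple is unique. A Lévy measure is finite outside each ball about $0$, and $\sup_{\|a\|\le1}\int(1\wedge\langle x,a\rangle^2)\,dM<\infty$. If $M$ is carried by the unit ball, then $[0,Q,M]$ has mean zero and all moments.

**(F4)** Finite sums and bounded linear images of Lévy measures are Lévy measures. So is any measure dominated by a Lévy measure. A nonnegative quadratic form on the dual space that is dominated by a Gaussian form is Gaussian.

**(F5)** A stochastically continuous process with independent increments has a càdlàg modification. The Lévy measure of a Lévy process is the intensity of its jumps per unit time.

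Three elementary observations will also be used. First, finite-dimensional Lévy–Khintchine uniqueness, applied to finite subsets of $D$, shows that an exponent restricted to $D$ already determines its Gaussian part and Lévy measure. Second, $\log\hat\rho_t(a)$ is continuous along any weakly continuous path of infinitely divisible laws. Third, for independent $U,U'$ with $U'$ symmetric,
$$\mathbb P(\|U\|>r)\le2\,\mathbb P(\|U+U'\|>r). \tag{6}$$

## 4. Automatic continuity

A *cocycle* is any map $c:[0,\infty)\to E$ with $c_{t+r}=c_t+T_tc_r$. Representations of continuous cocycles are familiar from affine semigroups and control theory, cf. [7, 17]. The next lemma assumes no regularity.

**Lemma 4.** *The cocycles are exactly the maps $c_t=\alpha(t)+\int_0^tT_sz\,ds$, with $\alpha$ and $z$ as in conditions 1 and 2. The pair $(\alpha,z)$ is unique.*

*Proof.* The space $K=\ker A$ consists of the vectors fixed by $T$, so these maps are cocycles. Since $\alpha$ vanishes on the rationals, $c$ determines $\int_0^tT_sz\,ds$. It therefore determines $z$ and $\alpha$.

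Let $c$ be a cocycle and $\tilde c$ its image in $E/K$. The map
$$J:E/K\to E^{\mathbb N},\qquad x+K\mapsto\big((I-T_{1/n})x\big)_n,$$
is continuous and injective. By the Lusin–Souslin theorem its inverse is Borel on its range. The cocycle equation gives $(I-T_r)c_t=(I-T_t)c_r$, so $J\tilde c_t$ is continuous in $t$. Thus $\tilde c$ is Borel.

Choose $R$ such that $B=\{r\in[0,2]:\|\tilde c_r\|>R\}$ has measure less than $1/2$. For $t\in[0,1]$ there is $r\in[0,1]$ with $r\notin B$ and $r+t\notin B$. The identity $\tilde c_t=\tilde c_{t+r}-T_t\tilde c_r$ then gives $\|\tilde c_t\|\le(1+C_1)R$. Hence $\tilde c$ is locally bounded.

Integrate the same identity over $r\in[0,1]$, and put $\tilde u=\int_0^1\tilde c_r\,dr$. This gives
$$\tilde c_t=(I-T_t)\tilde u+\int_0^t(\tilde c_{s+1}-\tilde c_s)\,ds=(I-T_t)\tilde u+\int_0^tT_s\tilde c_1\,ds .$$
Lift $\tilde u$ to $u\in E$ and set $z'=c_1-Au$. Then $\alpha'(t)=c_t-\int_0^tT_sz'\,ds$ is a $K$-valued cocycle, so it is additive. Take $z=z'+\alpha'(1)$ and $\alpha(t)=\alpha'(t)-t\alpha'(1)$. ∎

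**Lemma 5.** *For any SC-semigroup, $\bar\mu_t\to\delta_0$ as $t\downarrow0$, and every $\mu_t$ is infinitely divisible.*

*Proof.* The only idempotent probability measure is $\delta_0$, because its characteristic functional is continuous and $\{0,1\}$-valued. In particular $\mu_0=\delta_0$.

By (F1), $(\bar\mu_t)_{t\le1}$ is tight. By (1), $|\hat\mu_t(a)|$ is nonincreasing in $t$. So $\bar\mu_t$ has a weak limit $\sigma$ as $t\downarrow0$. Since $T_t\to I$ uniformly on compact sets, $T_t\bar\mu_t\to\sigma$ as well. From $\bar\mu_{2t}=\bar\mu_t*T_t\bar\mu_t$ we get $\sigma=\sigma*\sigma$, so $\sigma=\delta_0$.

By Fubini's theorem there are $x_t\in E$ with
$$\int(1\wedge\|x-x_t\|)\,\mu_t(dx)\le\int(1\wedge\|x\|)\,\bar\mu_t(dx)\to0.$$
The measure $\mu_t$ is a translate of the convolution of the measures $T_{kt/n}(\mu_{t/n}*\delta_{-x_{t/n}})$, $0\le k<n$. These form an infinitesimal array, so (F2) applies. ∎

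Write $\mu_t=[b_t,Q_t,M_t]$. By (F3), equation (1) is equivalent to
$$Q_{t+r}=Q_t+Q_r\circ T_t^*,\qquad M_{t+r}=M_t+T_tM_r,\qquad b_{t+r}=b_t+T_tb_r+\gamma(t,r), \tag{7}$$
where $\gamma(t,r)=\int g_t\,dM_r$ and $g_t(x)=h(T_tx)-T_th(x)$.

**Proposition 6.** *Let $\mu$ be an SC-semigroup. Then $M_t(\|x\|>\varepsilon)\to0$ as $t\downarrow0$, for each $\varepsilon>0$. Moreover, there is $\alpha$ as in condition 1 such that $\mu_t*\delta_{-\alpha(t)}$ is a weakly continuous SC-semigroup.*

*Proof.* **Step 1: $[0,Q_t,M_t]\to\delta_0$.** On $\{\|x\|>\varepsilon\}$, the measures $M_t$ decrease to a finite measure $M_*$ as $t\downarrow0$. By Lemma 5,
$$\int(1-\cos\langle x,a\rangle)\,dM_*\le-\lim_{t\downarrow0}\log|\hat\mu_t(a)|=0$$
for all $a$. Hence $M_*=0$, which proves the first assertion.

It now suffices to consider $\sigma_t=[0,Q_t,M_t|_{\|x\|\le1}]$. For $t\le1$, this is a factor of $\sigma_1$ with a mean-zero cofactor. By Jensen's inequality its second moments are bounded. By (6) and Lemma 5, $\bar\sigma_t\to\delta_0$. Jensen's inequality and uniform integrability now give $\int\|x\|\,d\sigma_t\le\int\|x\|\,d\bar\sigma_t\to0$.

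**Step 2: a continuous solution of the last equation in (7).** For $t\le t_0$, the function $g_t$ is bounded by $1+C_{t_0}$ and vanishes on $\{\|x\|\le1/C_{t_0}\}$. It is pointwise continuous in $t$. By the first assertion and (7), $r\mapsto M_r$ is continuous in total variation outside any ball about $0$. So $\gamma$ is jointly continuous.

From $g_{t+r}=g_t\circ T_r+T_tg_r$ we obtain
$$\gamma(t+r,u)-T_t\gamma(r,u)=\gamma(t,r+u)-\gamma(t,r). \tag{8}$$
Define
$$\beta_t=\int_0^t\gamma(s,1)\,ds-\int_0^1\gamma(t,u)\,du .$$
Then $\beta$ is continuous and $\beta_0=0$. Applying (8) twice,
$$\begin{aligned}\beta_{t+r}-\beta_t-T_t\beta_r={}&\int_0^r[\gamma(t,s+1)-\gamma(t,s)]\,ds\\&-\int_0^1[\gamma(t,r+u)-\gamma(t,r)]\,du+\int_0^1\gamma(t,u)\,du\\={}&\gamma(t,r).\end{aligned}$$

**Step 3: conclusion.** The difference $b-\beta$ is a cocycle. Lemma 4 gives $\alpha$ with $b_t-\alpha(t)\to0$ as $t\downarrow0$. By Step 1, the SC-semigroup $\mu'_t=\mu_t*\delta_{-\alpha(t)}$ tends to $\delta_0$. Consequently $T_t\mu_r'\to\delta_0$ as $r\downarrow0$, locally uniformly in $t$. By (1), $\mu'$ is continuous on $[0,\infty)$. ∎

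## 5. The driving noise

Let $\mu$ be weakly continuous. In this section we prove Theorem 2 with $\nu_s$ *defined* as the law of $Z_1(s)$. Section 6 identifies it with the law in Theorem 1. Recovering a driving Lévy process from an additive process is an idea from the theory of self-decomposability; see [9].

**Càdlàg paths.** For $r\le t$, the variable $X_{r,t}=X_t-T_{t-r}X_r$ has law $\mu_{t-r}$ and is independent of the past up to time $r$. It follows that $(X_{r,r+u})_{u\ge0}$ is a copy of $X$ independent of that past. Since $(\mu_r)$ is tight on bounded intervals, it also follows that $X$ is stochastically continuous.

For rational $p>0$, the process $(T_{p-t}X_t)_{t\le p}$ has independent increments $T_{p-t}X_{r,t}$ and is stochastically continuous. Let $Y^p$ be a càdlàg modification, given by (F5). Outside one null set, $Y^{p'}_t=T_{p'-p}Y_t^p$ for all $t\le p\le p'$. We may therefore define
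$$\xi_t(s)=T_{t+s-p}Y^p_t\qquad\text{for any rational }p\in(t,t+s).$$
Then $\xi_t\in\mathcal E$. For fixed $s$, the same $p$ works for all nearby $t$, so $\xi$ is càdlàg in $\mathcal E$. For each $t$, almost surely $\xi_t(s)=T_sX_t$ for all $s$.

**The Lévy property.** Fix $r$ and put $\xi'_u(s)=\xi_{r+u}(s)-T_u\xi_r(s)$. This is a copy of $\xi$ independent of the past up to time $r$. Since $T_tx-x=A\int_0^tT_ux\,du$,
$$Z_{r+t}(s)-Z_r(s)=\xi'_t(s)-A\int_0^t\xi'_u(s)\,du .$$
So $Z(s)$ is a Lévy process in $E_{-1}$. Since $Z_t(s+u)=T_uZ_t(s)$, the laws $\nu_s$ form an infinitely divisible entrance law.

**The exponent.** Fix $s,t>0$. Put $x_u=\xi_u(s)$, $\delta=t/n$ and $t_k=k\delta$. Then
$$Z_{t_{k+1}}(s)-Z_{t_k}(s)=(x_{t_{k+1}}-T_\delta x_{t_k})-A\int_{t_k}^{t_{k+1}}(x_u-T_{u-t_k}x_{t_k})\,du .$$
Apply $T_{t-t_{k+1}}$ and sum over $k<n$. The first terms telescope to $x_t$. The remaining terms have total $E_{-1}$-norm at most a constant times
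$$\sum_k\int_{t_k}^{t_{k+1}}\|x_u-T_{u-t_k}x_{t_k}\|\,du.$$
This tends to $0$ by bounded convergence, because $x$ is càdlàg in $E$.

The sum of the left-hand sides has characteristic functional $\exp\big(\delta\sum_{j<n}\log\hat\nu_{s+j\delta}(a)\big)$, and $x_t$ has law $T_s\mu_t$. Let $n\to\infty$ and take logarithms, using continuity in $t$. We obtain
$$\log\hat\mu_{s+t}(a)-\log\hat\mu_s(a)=\log\hat\mu_t(T_s^*a)=\int_s^{s+t}\log\hat\nu_u(a)\,du,\qquad a\in D. \tag{9}$$

**The last part of Theorem 2.** If $T$ is a group, take $X_t=T_{-1}\xi_t(1)$ and $Z_t=T_{-1}Z_t(1)$.

Suppose instead that $\mu_1$ has a first moment. The family $(T_t\mu_{1-t})_{t\le1}$ is tight, so all its members give mass at least $1/2$ to a ball of some radius $R$ about $0$. From $\mu_1=\mu_t*T_t\mu_{1-t}$ we get
$$\int\|x\|\,d\mu_t\le R+2\int\|x\|\,d\mu_1,\qquad t\le1.$$
By (1), $\mathbb E\|X_t\|$ is therefore locally bounded. Take a measurable modification of $X$ and define $Z_t=X_t-A\int_0^tX_u\,du$. This process is stochastically continuous. By Fubini's theorem, $T_sZ_t=Z_t(s)$ almost surely. Letting $s\downarrow0$ shows that $Z$ has stationary independent increments. ∎

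## 6. Proof of Theorem 1

### Step 1. An admissible quadruple defines an SC-semigroup on $E$

Put $M_t=\int_0^tL_s\,ds$ and $Q_t(a)=\int_0^tq(T_s^*a)\,ds$. For an integer $n\ge t$ we have $M_t\le\sum_{k<n}T_kM_1$, so $M_t$ is a Lévy measure by (F4).

Similarly, $Q_t$ is dominated on $D$ by the covariance of a centred Gaussian measure $G'$ on $E$. Extend $Q_t$ by continuity to the closure of $D$ in $L^2(G')$, and compose with the orthogonal projection onto that closure. This gives a dominated form on all of $E^*$, which is Gaussian by (F4).

Now fix $t>0$ and $a\in D$. Put $C=C_{t+1}$ and $\kappa(x)=x1_{\{\|x\|\le C\}}$. By the definition of $\tau$,
$$\|w(s)\|\le C\ \text{ for }\tau(w)<s\le t+1,\qquad\quad \int(\tau\wedge1)\,d\Lambda\le M_1(\|x\|>1)<\infty. \tag{10}$$
For $0<s\le t$, let $d_s(w)=\kappa(w(s))-w^\flat(s)$.

If $\tau\ge1$, then $\|d_s\|\le C$. If $\tau<1$, then $w^\flat(s)=\kappa(w(s+\tau))$, and so
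$$\Big\|\int_0^td_s\,ds\Big\|=\Big\|\int_0^\tau\kappa(w(s))\,ds-\int_t^{t+\tau}\kappa(w(s))\,ds\Big\|\le2C\tau .$$
Since $\frac d{ds}\langle w(s),a\rangle=\langle w(s),A^*a\rangle$, for $\tau<1$ we also have
$$|\langle d_s,a\rangle|\le2C\|a\|1_{\{s\le\tau\}}+C\|A^*a\|\,\tau. \tag{11}$$
By (10), the iterated Bochner integral $e_t=\int\big(\int_0^td_s\,ds\big)\,d\Lambda$ exists in $E$, and $\langle d_s,a\rangle$ is integrable with respect to $ds\,d\Lambda$. Therefore, with absolute convergence,
$$\int_0^t\!\!\int\big(e^{i\langle w(s),a\rangle}-1-i\langle w^\flat(s),a\rangle\big)\,d\Lambda\,ds=i\langle e_t,a\rangle+\int\big(e^{i\langle x,a\rangle}-1-i\langle\kappa(x),a\rangle\big)\,dM_t .$$
The function $h-\kappa$ is bounded and vanishes on the unit ball, and $\int_0^tT_sz\,ds\in E$. So the exponent in (4) is the restriction to $D$ of the exponent of a law $[b_t,Q_t,M_t]$ on $E$.

Next we show that (3) converges for *every* $s>0$ and is continuous in $s$. Let $0<r<\min(1,t)$ and $s\in[r,t]$. The set $\{\tau\ge r\}$ has finite measure, and the integrand is uniformly bounded on it. On $\{\tau<r\}$, put $f(s)=\langle w(s),a\rangle$. By (11), the modulus of the integrand there is at most $\frac12\sup_{[r,t]}f^2+C\|A^*a\|\tau$. With a constant $c$ depending only on $t-r$, we have $\sup_{[r,t]} f^2\le c\int_r^t(f^2+f'^2)$. Hence
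$$\int_{\{\tau<r\}}\sup_{[r,t]}f^2\,d\Lambda\le c\int_{\|x\|\le C}\big(\langle x,a\rangle^2+\langle x,A^*a\rangle^2\big)\,dM_t<\infty,$$
and dominated convergence applies.

Finally, $\psi_{s+t}(a)=\psi_s(T_t^*a)$, because both $w$ and $w^\flat$ are entrance paths. This gives (1).

### Step 2. Every SC-semigroup arises in this way

Let $\mu_t=[b_t,Q_t,M_t]$ be an SC-semigroup. Apply Section 5 to its continuous translate from Proposition 6, and define
$$\Lambda(B)=\mathbb E\,\#\{t\in(0,1]:\xi_t-\xi_{t-}\in B\},\qquad B\subset\mathcal E\setminus\{0\}\text{ Borel}.$$
By (5), the jumps of $Z(s)$ are those of $\xi(s)$. So $L_s$ is the Lévy measure of $\nu_s$, by (F5). In particular, the sets $\{\|w(1/n)\|_{-1}>1/k\}$ have finite measure, so $\Lambda$ is $\sigma$-finite.

Comparing Lévy measures in (9) gives $M_t-M_s=\int_s^tL_u\,du$ for $0<s<t$. Letting $s\downarrow0$ and using Proposition 6, we get $M_t=\int_0^tL_u\,du$.

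Next consider the SC-semigroup $[0,Q_t,0]$. It is the symmetrization of the SC-semigroup $[0,Q_t/2,0]$, so it is weakly continuous by Lemma 5. It has first moments, and its Markov process $X$ is centred Gaussian. So the variable $Z_1=X_1-A\int_0^1X_u\,du$ from Section 5 is centred Gaussian in $E_{-1}$. Let $q$ be its covariance. Formula (9) with $s\downarrow0$ gives $Q_t(a)=\int_0^tq(T_u^*a)\,du$ for $a\in D$.

Thus $(0,0,q,\Lambda)$ is admissible. By Step 1 it defines an SC-semigroup with the same $Q_t$ and $M_t$ as $\mu$. By (7), the two SC-semigroups differ by translation by a cocycle. Lemma 4 now supplies $\alpha$ and $z$.

### Step 3. Uniqueness of the quadruple

The SC-semigroup determines $Q_t$ and $M_t$. The function $s\mapsto q(T_s^*a)$ is continuous on $[0,\infty)$ by dominated convergence. So $q(a)=\lim_{t\downarrow0}Q_t(a)/t$.

Let $0<r<t$. If $\sup_{[r,t]}\|w\|>\varepsilon$, then $\|w(u)\|>\varepsilon/C_t$ for all $u\le r$. Hence
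$$\Lambda\Big(\sup_{[r,t]}\|w\|>\varepsilon\Big)\le r^{-1}M_r(\|x\|>\varepsilon/C_t)<\infty .$$
So $s\mapsto\int\varphi\,dL_s$ is continuous whenever $\varphi$ is bounded, continuous and zero near $0$. Therefore $(M_t)$ determines every $L_s$.

Let $W=\{\|w(r)\|>\varepsilon\}$. For $s\le r$, the measure $L_s$ determines the finite measure $\Lambda(\cdot\cap W)$ on the $\sigma$-field generated by $w(s)$. These $\sigma$-fields increase as $s\downarrow0$ and generate the Borel sets of $\mathcal E$. Countably many sets $W$ cover $\mathcal E\setminus\{0\}$, so $\Lambda$ is determined. Lemma 4 then determines $(\alpha,z)$. This proves (i).

### Step 4. Parts (ii) and (iii)

At most one $\alpha$ as in condition 1 makes $t\mapsto\hat\mu_t(a)e^{-i\langle\alpha(t),a\rangle}$ continuous for all $a\in D$. Indeed, $\hat\mu_t(a)\ne0$, and every such $\alpha$ vanishes on the rationals. So the $\alpha$ in (4) is the one in Proposition 6.

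If $\ker A=\{0\}$, then $\alpha=0$. Otherwise a Hamel basis gives a nonzero $\alpha$, and $(\delta_{\alpha(t)})$ is discontinuous. This proves (iii).

Comparing (4) with (9) gives $\int_s^{s+t}\psi_u(a)\,du=\int_s^{s+t}\log\hat\nu_u(a)\,du$. Both integrands are continuous, so $\psi_s=\log\hat\nu_s$. The Gaussian form and Lévy measure of $\nu_s$ are read off from (3).

In any other representation of this kind, $\alpha$ is the same by the first paragraph of this step. Logarithmic differentiation in $t$ then recovers the same $\nu_s$. This proves (ii), and completes the proofs of Theorems 1 and 2. ∎

## 7. Proof of Theorem 3

### Part (a)

Put $\ell_k=4^{-k}$ and $m_k=2^k$ for $k\ge1$. Let $H_k$ be $L^2(0,\infty)$ with the equivalent norm
$$\|f\|_{H_k}^2=\ell_k^{-2}\int_0^{\ell_k}f^2+\int_{\ell_k}^\infty f^2 .$$
The right shift $T$ is a contraction $C_0$-semigroup on $H=\bigoplus_kH_k$. On each $H_k$ it is an isometry for the unweighted norm $\|\cdot\|_2$, and $\|T_sf\|_{H_k}=\|f\|_2$ for $s\ge\ell_k$.

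Let $f_k=1_{(0,\ell_k)}\in H_k\subset\mathcal E$ and $\Lambda=\sum_km_k\delta_{f_k}$. Then
$$\sum_km_k\int_0^1(1\wedge\|T_sf_k\|_{H_k}^2)\,ds\le\sum_k2m_k\ell_k<\infty.$$
So $(0,0,0,\Lambda)$ is admissible. Let $\mu$ be its SC-semigroup.

Suppose that $\mu'_t=\mu_t*\delta_{c_t}$ satisfies (2) with an entrance law $(\nu_s)$ on $H$. Then $\mu'$ is an SC-semigroup with the same $Q_t$ and $M_t$ as $\mu$. By Step 3 above it has the same $q$ and $\Lambda$. By Theorem 1(ii), $\nu_s$ has no Gaussian part and has Lévy measure $\sum_km_k\delta_{T_sf_k}$.

The $H_k$-component of $\nu_s$ is therefore the law of $N_kT_sf_k-v_k(s)$. Here $N_k$ is Poisson with mean $m_k$, and $v_k(\cdot)$ is an entrance path in $H_k$. We have
$$\|v_k(s)-v_k(s')\|_2=\|T_sv_k(1)-T_{s'}v_k(1)\|_2\to0\qquad(s,s'\downarrow0).$$
So $v_k(s)=T_sv_k$ for some $v_k\in H_k$.

Under any probability measure on $H$, the norm of the $k$th component tends to $0$ in probability. Applied to $\nu_1$, this gives $\|N_kf_k-v_k\|_2\to0$ in probability. Also $\mathbb E\|(N_k-m_k)f_k\|_2^2=m_k\ell_k\to0$. Hence
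$$\varepsilon_k:=\|v_k-m_kf_k\|_2\to0 .$$

By (2), the $k$th component of $\mu_1'$ is the law of
$$\sum_jT_{s_j}f_k-\int_0^1T_sv_k\,ds,$$
where the $s_j$ form a Poisson process of rate $m_k$ on $(0,1)$. With probability $e^{-m_k\ell_k}\to1$, no $s_j$ lies in $(0,\ell_k)$. On that event, the component equals $-\int_0^xv_k$ at each $x\in(0,\ell_k)$. For such $x$,
$$\Big|\int_0^xv_k-m_kx\Big|\le\varepsilon_k\sqrt{\ell_k}.$$
So on that event the $H_k$-norm of the component is at least
$$\ell_k^{-1}\big(m_k\ell_k^{3/2}/\sqrt3-\varepsilon_k\ell_k\big)=1/\sqrt3-\varepsilon_k .$$
These norms do not tend to $0$ in probability, which is a contradiction. ∎

### Part (b)

We may assume that $E\subset L^1(0,1)$. We use the classical positive definiteness of $e^{-\|x\|}$ on $L^1$. Let $\mu$ be symmetric. By the uniqueness in Theorem 1(ii), $\alpha=0$ and each $\nu_s$ is symmetric, so $\psi_s$ is real. Let $\nu=\int_0^1\nu_s\,ds$. By Jensen's inequality, $\hat\mu_1\le\hat\nu$ on $D$.

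Let $\Theta_k=\sum_j\theta_j1_{I_{kj}}$, where the $I_{kj}$ are the dyadic intervals of length $2^{-k}$ and the $\theta_j$ are independent standard Cauchy variables. For $x\in E$,
$$\mathbb E\,e^{i\langle x,\Theta_k\rangle}=\exp\Big(-\sum_j\Big|\int_{I_{kj}}x\Big|\Big)\longrightarrow e^{-\|x\|}.$$
Let $S:E_{-1}\to E$ be bounded. Evaluate $\hat\mu_1\le\hat\nu$ at $S^*\Theta_k\in D$, take expectations, and let $k\to\infty$. This gives
$$\int\big(1-e^{-\|Sx\|}\big)\,\nu(dx)\le\int\big(1-e^{-\|Sx\|}\big)\,\mu_1(dx).$$

Take $S=J_n-J_m$, where $J_n=n(n-A)^{-1}$. The right side tends to $0$ as $n,m\to\infty$. So $(J_nx)$ is Cauchy in $\nu$-measure in $E$, and a subsequence converges in $E$ for $\nu$-almost every $x$. Since $J_nx\to x$ in $E_{-1}$, we get $\nu(E)=1$. Thus $\nu_s(E)=1$ for almost every $s\in(0,1)$. The entrance law property extends this to all $s>0$. ∎

### Parts (c) and (d)

Let $\mathbb T=\mathbb R/\mathbb Z$, $E=L^p(\mathbb T;V)$ and $T_sf=f(\cdot+s)$. The resolvent is convolution with a bounded function, so $L^1(\mathbb T;V)$ embeds continuously in $E_{-1}$.

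**A Gaussian obstruction.** Let $(g_k)$ be independent standard normal variables. Suppose that $x_k\in V$ satisfy
$$\sum_kg_kx_k\text{ converges in }L^p(\Omega;V),\qquad\sum_k2^{k(p/2-1)}\|x_k\|^p=\infty. \tag{12}$$
Take disjoint arcs $I_k$ of length $2^{-k}$, and set $f=\sum_k2^{k/2}1_{I_k}x_k$. The $x_k$ are bounded, so $f\in L^1(\mathbb T;V)$. By (12), $f\notin E$.

Let $W$ be white noise on $\mathbb T$, and put
$$\Xi(\theta)=\sum_k2^{k/2}W(I_k-\theta)\,x_k.$$
For each $\theta$, the scalar coefficients are independent standard normal variables. By Fubini's theorem and (12), the series converges in $L^p(\Omega;E)$. Passing to the limit from partial sums, its covariance at $a\in D$ is $\int_0^1\langle T_sf,a\rangle^2ds$.

Hence $(0,0,q,0)$ is admissible for $q(a)=\langle f,a\rangle^2$. Its entrance law $\nu_s$ is the law of $g_1T_sf$, so $\nu_s(E)=0$. Thus (12) implies that (P) fails. For $p>2$, take $V=\mathbb R$ and $x_k=1/k$. This proves (c).

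Now let $p=2$. If $V$ is isomorphic to a Hilbert space, then so is $E$, and (b) applies. Otherwise, by Kwapień's theorem [10], $V$ fails to have Gaussian cotype 2 or fails to have type 2.

If Gaussian cotype 2 fails, then for each $n$ there is a finite family with $\mathbb E\|\sum g_jx_j\|^2\le4^{-n}$ and $\sum\|x_j\|^2\ge1$. Concatenating these families gives (12), so (P) fails.

**A Poisson obstruction.** Suppose that type 2 fails. By Kahane's inequality [8], there are nonzero vectors $x_{nj}$, $1\le j\le d_n$, such that
$$\sum_j\|x_{nj}\|^2\le2^{-n},\qquad\mathbb E\Big\|\sum_j\epsilon_jx_{nj}\Big\|\ge n,$$
where the $\epsilon_j$ are independent random signs. Put
$$r_n=2^{-n}d_n^{-2},\qquad\phi_n=r_n^{-1/2}1_{[0,r_n]},\qquad \Lambda_n=\tfrac12\sum_j\big(\delta_{\phi_nx_{nj}}+\delta_{-\phi_nx_{nj}}\big),\qquad\Lambda=\sum_n\Lambda_n .$$

We first check admissibility. Let $Y_n$ be independent compound Poisson variables with Lévy measures $\int_0^1T_s\Lambda_n\,ds$. For each $j$, the sum $Y_n$ contains a Poisson(1) number $P_{nj}$ of copies of $\pm\phi_nx_{nj}$, rotated independently and uniformly. The expected number of pairs of copies with overlapping supports is at most $d_n^2r_n=2^{-n}$. When there is no overlap,
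$$\|Y_n\|^2=\sum_jP_{nj}\|x_{nj}\|^2,$$
and the right side has mean at most $2^{-n}$. By the Borel–Cantelli lemma, $\sum_n\|Y_n\|<\infty$ almost surely. So $\int_0^1L_s\,ds$ is a Lévy measure on $E$, namely that of $\sum_nY_n$. Hence $(0,0,0,\Lambda)$ defines a symmetric SC-semigroup.

Since $T_1=I$, the measure $\nu_1$ is the symmetric law on $E_{-1}$ with Lévy measure $\Lambda$ and no Gaussian part. For each $n$, it is therefore the law of $\phi_nS_n$ plus an independent symmetric variable. Here $S_n=\sum_j\eta_jx_{nj}$, and the $\eta_j$ are independent, each the difference of two independent Poisson($\frac12$) variables.

If $\nu_1(E)=1$, then (6) shows that $\|S_n\|=\|\phi_nS_n\|_E$ is bounded in probability. On the other hand, Jensen's inequality, applied conditionally on the signs, gives $\mathbb E\|S_n\|\ge n\,\mathbb E|\eta_1|$. The Efron–Stein inequality gives $\operatorname{Var}\|S_n\|\le\sum_j\|x_{nj}\|^2\le1$. So $\|S_n\|\to\infty$ in probability, a contradiction. Hence (P) fails, which proves (d). ∎
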